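\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\hat\delta}
\newcommand{\hp}{h_{\mathrm{par}}}
\newcommand{\hc}{h_{\mathrm{cov}}}
\newcommand{\he}{h_{\mathrm{exc}}}
\newcommand{\red}{\mathbf 1_{\mathrm{red}}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Exact degree thresholds for colour-bias perfect matchings in hypergraphs}
\author{Claude}
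\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact minimum $\ell$-degree that forces a perfect matching with more than $t$ edges of one colour in an $r$-edge-coloured $k$-uniform hypergraph on $n$ vertices, for $k\ge3$ and large $n$. For all $\ell$, $k$ and $r$, the result applies to an interval of values of $t$ that starts at the trivial bound $n/(kr)$, has linear length, and omits only an $O_k(1/r)$ proportion of the possible values. This sharpens the asymptotic theorem of H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en. We also show that the formula does not extend to every $t$, and give an asymptotic variational formula for the whole range.
\end{abstract}
\maketitle

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be coloured with respect to a family of its subsets. In this paper the ground set is the edge set of a dense hypergraph, and the family consists of its perfect matchings. If the edges of a $k$-uniform hypergraph (\emph{$k$-graph}) on $n$ vertices receive $r$ colours, then each perfect matching has at least $n/(kr)$ edges of some colour. We ask how many more a given minimum degree guarantees.

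For graphs, the degree at which a linear surplus first appears was found by Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} for two colours, and by Freschi, Hyde, Lada and Treglown~\cite{FHLT} and Gishboliner, Krivelevich and Michaeli~\cite{GKM} in general. Behague, Chakraborti and Le\'on~\cite{BCL} then found the asymptotically optimal surplus for each larger degree. We therefore assume throughout that $k\ge3$ and $1\le\ell<k$.

The \emph{minimum $\ell$-degree} $\delta_\ell(H)$ of an $n$-vertex $k$-graph $H$ is the least number of edges containing a set of $\ell$ vertices. We write $\rd_\ell(H):=\delta_\ell(H)/\binom{n-\ell}{k-\ell}$, which is non-increasing in $\ell$. The \emph{type} of a set $e$ with respect to $B\subseteq V(H)$ is $|e\cap B|$. For $p\in\{0,1\}$, let $\mathcal P(B,p)$ consist of all $k$-sets whose type is congruent to $p$ modulo $2$. If $k\mid n$ and $|B|\not\equiv pn/k\pmod2$, then $\mathcal P(B,p)$ has no perfect matching. Let $\hp=(1/2+o(1))\binom{n-\ell}{k-\ell}$ be the largest minimum $\ell$-degree of such a $k$-graph.

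Following the recent proofs of Feige's conjecture~\cite{FHW,NW}, Han, Lu, Wang and Yuan settled the uncoloured problem. This completed a line of work that includes~\cite{AFH,RRS,TZ}.

\begin{theorem}[{\cite[Theorem 1.1]{HLWY}}]\label{thm:exist}
If $n$ is a sufficiently large multiple of $k$, then every $n$-vertex $k$-graph $H$ with $\delta_\ell(H)>\max\big\{\hp,\binom{n-\ell}{k-\ell}-\binom{n-\ell-n/k+1}{k-\ell}\big\}$ has a perfect matching.
\end{theorem}

So the asymptotic existence threshold is
\[m_{\ell,k}=\max\{1/2,s_{\ell,k}\},\qquad\text{where}\quad s_{\ell,k}:=1-(1-1/k)^{k-\ell}.\]

In the coloured setting, Gishboliner, Glock and Sgueglia~\cite{GGS} (for $\ell=k-1$) and Balogh, Treglown and Z\'arate-Guer\'en~\cite{BTZ} (for $\ell\ge2$) showed that $\rd_\ell(H)\ge m_{\ell,k}+\eps$ forces a linear surplus. H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en~\cite{HLM} treated every $\ell$. They defined a constant $f_{\ell,k,r}$ through a family $\mathcal F_{k,r}$ of partite constructions. They proved that $\rd_\ell(H)\ge\max\{f_{\ell,k,r},m_{\ell,k}\}+\eps$ forces a perfect matching with $n/(kr)+\gamma n$ edges of one colour, where $\gamma>0$ is small in terms of $\eps$, $k$ and $r$. Independently, Lu, Ma and Xie~\cite{LMX} proved the case $\ell=1$, with $\gamma$ a small constant multiple of $\eps$.

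At the other end of the scale, Alon, Frankl and Lov\'asz~\cite{AFL} showed that the complete $k$-graph always has a monochromatic matching of size $\lfloor(n+r-1)/(k+r-1)\rfloor$, which is best possible. See~\cite{GGMS,KM} for versions in almost complete and weakly quasirandom $k$-graphs. To our knowledge, neither the exact degree threshold for a surplus nor the optimal surplus between these two ends has been determined.

\subsection*{Results}

Call an edge-coloured $k$-graph \emph{$t$-bounded} if it has no perfect matching with more than $t$ edges of one colour. For $k\mid n$, let $h_{\ell,k,r}(n,t)$ be the largest minimum $\ell$-degree of a $t$-bounded $r$-edge-coloured $k$-graph on $n$ vertices. By the results above, the values of interest run from $t=n/(kr)$ to $t=n/(r+k-1)+O(1)$.

There are three lower bounds on $h_{\ell,k,r}(n,t)$. The first is $\hp$. For the second, take disjoint sets $S_1,\dots,S_r$ of size $t$ and all $k$-sets meeting their union. Colour each edge with some $i$ such that it meets $S_i$. This $k$-graph is $t$-bounded and has minimum $\ell$-degree
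\[\hc:=\binom{n-\ell}{k-\ell}-\binom{n-\ell-rt}{k-\ell}.\]
The third bound matters for only $21$ triples $(\ell,k,r)$. Its constructions are given in Lemma~\ref{lem:constr}.

\begin{definition}\label{def:exc}
The following triples $(\ell,k,r)$ are \emph{exceptional}, with parameters $j$ and $d$ as shown.
\[
\begin{array}{l|c|c}
(\ell,k,r)&j&d\\\hline
(1,k,2)\text{ for }5\le k\le16,\quad(1,3,3),\ (1,3,4),\ (1,4,3)&1&1\\
(1,3,2),\ (2,3,2),\ (1,4,2)&2&1\\
(2,5,2)&3&1\\
(2,4,2),\ (3,4,2)&3&2
\end{array}
\]
Let $D_j(x):=\sum_{i=0}^{j-\ell}\binom{x-\ell}{i}\binom{n-x}{k-\ell-i}$. If $|B|=x$, this counts the $k$-sets of type at most $j$ that contain a given $\ell$-subset of $B$. For an exceptional triple put
\[
\he:=\begin{cases}D_j(jn/k-t)&\text{if }d=1,\\[2pt]
\binom{n-\ell}{4-\ell}-(3n/4-2t-2)^{4-\ell}&\text{if }d=2.\end{cases}
\]
For every other triple put $\he:=0$.
\end{definition}

Our main result says that one of these three bounds is exact.

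\begin{theorem}\label{thm:main}
For all $k\ge3$ and $1\le\ell<k$ there are $\gamma,C>0$ such that the following holds. Let $r\ge2$, let $n\ge n_0(k,r)$ be divisible by $k$, and let $t$ be an integer with
\[\frac n{kr}\le t\le\max\Big\{\frac{(1+\gamma)n}{kr},\ \frac n{r+C}\Big\}.\]
Then $h_{\ell,k,r}(n,t)=\max\{\hp,\hc,\he\}$.
\end{theorem}

Letting $t/n$ approach $1/(kr)$ recovers the main theorem of~\cite{HLM} for $k\ge3$. Theorem~\ref{thm:main} removes the error term from the degree and gives the optimal surplus. For instance,
\[h_{1,3,2}(n,t)=\binom{n-1}2-\binom{2n/3-t-1}2\qquad\text{and}\qquad h_{2,3,2}(n,t)=\frac n3+t\]
for $n/6\le t\le(1+\gamma)n/6$. Since $C$ does not depend on $r$, only an $O_k(1/r)$ proportion of the values of $t$ is left out. In particular, for any fixed $\delta\in(m_{\ell,k},1)$ and all large $r$, the number of edges of one colour guaranteed by $\rd_\ell(H)\ge\delta$ is
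\[\big(1-(1-\delta)^{1/(k-\ell)}\big)\frac nr+O(1).\]

The theorem also reveals a jump. Suppose that $s_{\ell,k}<1/2$. Minimum $\ell$-degree $\hp$ does not force a perfect matching, but $\hp+1$ already forces one with a linear surplus, unless $r=2$ and $(\ell,k)\in\{(2,3),(2,4),(3,4),(2,5)\}$. The two exceptions with $k=4$ come from a construction outside $\mathcal F_{k,r}$.

The formula of Theorem~\ref{thm:main} is false over the whole range: for $\ell=k-1$ one must take $C>2k-3$ (Proposition~\ref{prop:fail}). We have no closed formula for the remaining values of $t$, but we can describe the answer asymptotically. Let
\[U:=\{x\in\R^r:\ \textstyle\min_ix_i\ge0\text{ and }\max_ix_i\ge1\}.\]
Call a bounded random vector $X\in\R^r$ \emph{$\delta$-feasible} if for all points $x^1,\dots,x^\ell$ of its support,
\[\Pb\big(x^1+\dots+x^\ell+X^{\ell+1}+\dots+X^k\in U\big)\ge\delta,\]
where $X^{\ell+1},\dots,X^k$ are independent copies of $X$. Let $\beta(\delta)$ be the infimum of $\max_i\Ex X_i$ over all $\delta$-feasible $X$.

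\begin{theorem}\label{thm:var}
Let $r\ge2$, $m_{\ell,k}<\delta\le1$ and $\eps>0$, and let $n\to\infty$ through multiples of $k$. Every $r$-edge-coloured $n$-vertex $k$-graph $H$ with $\rd_\ell(H)\ge\delta-o(1)$ has a perfect matching with at least $(\beta(\delta)-\eps)n$ edges of one colour. On the other hand, some such $H$ is $(\beta(\delta)+\eps)n$-bounded.
\end{theorem}

The same method shows that the jump can be very large.

\begin{corollary}\label{cor:jump}
Let $r\ge2$ and $3r(k-\ell)<k$, and let $n$ be a large multiple of $k$. Every $r$-edge-coloured $n$-vertex $k$-graph with $\delta_\ell(H)>\hp$ has a perfect matching in which at least a $1-3r(k-\ell)/k$ proportion of the edges have the same colour.
\end{corollary}

For comparison, the complete $k$-graph only guarantees a proportion of $1-(r-1)/(k+r-1)+o(1)$.

\smallskip

Section~\ref{sec:weights} contains our key lemma and the proofs of Theorem~\ref{thm:var} and Corollary~\ref{cor:jump}. In Section~\ref{sec:structure} we find the approximate structure of $k$-graphs with small surplus, and in Section~\ref{sec:exact} we analyse each structure exactly. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}, with some calculations deferred to Section~\ref{sec:num}. Section~\ref{sec:conc} discusses what remains open.

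\section{Weights from optimal matchings}\label{sec:weights}

We abbreviate $s:=s_{\ell,k}$ and $V:=V(H)$. For a function $w$ and a set $A$ in its domain, we write $w(A):=\sum_{a\in A}w(a)$. In this section we show that the optimality of a perfect matching is approximately certified by vertex weights. No absorption is involved, so the argument also works at relative degree $1/2$.

The link between matchings and sums of independent random variables is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFH}. Keevash and Michaeli~\cite{KM} use cover weights in all colours simultaneously. Both papers average fractional matchings over random samples, whereas we average dual solutions. We need Feige's inequality and its consequence for fractional matchings.

\begin{theorem}[\cite{FHW,NW}; see {\cite[Theorems 1 and 2]{MS}}]\label{thm:feige}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
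\item If $Y_1,\dots,Y_{k-\ell}$ are independent non-negative random variables of mean at most $1$, then $\Pb(Y_1+\dots+Y_{k-\ell}\ge k)\le s$.
\item For every $\eps>0$, every sufficiently large $k$-graph $G$ with $\rd_\ell(G)\ge s+\eps$ has a fractional perfect matching.
\end{enumerate}
\end{theorem}

We also use a theorem of Erd\H os~\cite{Erd}. Given $L$, $D$ and $\zeta>0$, if $M$ is a sufficiently large set, then every subset of $M^L$ of density at least $\zeta$ contains a product of $L$ sets of size $D$.

\begin{lemma}[Key Lemma]\label{lem:key}
For every $\delta>s$ there is $\Lambda$ such that the following holds for all $\eps>0$ and large $n$. Let $H$ be an $n$-vertex $k$-graph with $\rd_\ell(H)\ge\delta$, let $c\colon E(H)\to\{0,1\}$, and let $M$ be a perfect matching maximising $c(M)$. Then there is $w\colon V\to[-\Lambda,\Lambda]$ such that $w(V)\le c(M)$ and $w(e)\ge c(e)-\eps$ for all but at most $\eps n^k$ edges $e$.
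\end{lemma}

\begin{proof}
Choose $\eta\ll\delta-s,1/k$ and put $\Lambda:=2k^2/\eta$. Then choose $1/n\ll1/L\ll\xi\ll\eps,\eta$. For $N\subseteq M$, let $H_N$ be the $k$-graph on $V(N)$ formed by $N$ and the edges of $H[V(N)]$ that meet each edge of $N$ at most once. Call $N$ \emph{good} if $|N|=L$ and there is $w_N\colon V(N)\to[-\Lambda,\Lambda]$ with $w_N(e)\ge c(e)$ for all $e\in E(H_N)$, with equality for $e\in N$. Fix one such $w_N$ for each good $N$.

\begin{claim}
If $f_1,\dots,f_L$ are independent uniform edges of $M$, then $N=\{f_1,\dots,f_L\}$ is good with probability at least $1-\xi$.
\end{claim}

\begin{proofclaim}
Fix an ordering of each edge of $M$. For distinct $f_1,\dots,f_L$ this identifies $V(N)$ with $[L]\times[k]$. We call the resulting copy of $(H_N,c)$ the \emph{pattern} of the tuple. The number of patterns does not depend on $n$. So there is $\zeta>0$, independent of $n$, such that with probability at least $1-\xi/2$ the edges are distinct and their pattern is shared by at least $\zeta|M|^L$ tuples.

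For such a pattern, let $x$ be a rational fractional perfect matching maximising $\sum_ex_ec(e)$, and let $D$ be a common denominator of its values. By Erd\H os's theorem there are $M_1,\dots,M_L\subseteq M$ of size $D$ such that every tuple in their product has this pattern. These sets are disjoint, since the tuples have distinct entries. Each vertex $(a,i)$ of the pattern corresponds to a class of $D$ vertices of $H$, namely the $i$th vertices of the edges in $M_a$.

Keep $Dx_{f_a}$ edges of each $M_a$. Split the remaining vertices of the classes into $Dx_e$ copies of each other edge $e$ of the pattern. Every such copy is an edge of $H$ with the same value of $c$ as $e$. The optimality of $M$ now gives $\sum_ex_ec(e)\le c(N)$. By linear programming duality there is $w_N\colon V(N)\to\R$ with $w_N(e)\ge c(e)$ on $H_N$ and total weight $c(N)\le L$. Equality on $N$ follows.

It remains to bound $w_N$. Order each $f_a$ afresh at random, and let $Q_i$ be the set of $i$th vertices. Each $Q_i$ is a sample of $L$ independent uniform vertices. By the bounded differences inequality and a union bound, with probability at least $1-\xi/2$ we have $\rd_\ell(H[Q_i])\ge\delta-\eta$ for all $i$. Note that $H[Q_i]\subseteq H_N$.

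By Theorem~\ref{thm:feige}(b), deleting at most $\eta L$ vertices from any $Q_i$ leaves a set with a fractional perfect matching, and hence with non-negative weight. So any set of at most $\eta L$ vertices of $Q_i$ has weight at most $L$. Thus fewer than $\eta L$ vertices of $Q_i$ have weight above $2/\eta$. Each vertex of $Q_i$ therefore lies in an edge of $H[Q_i]$ whose other vertices have weight at most $2/\eta$. This gives $w_N\ge-2(k-1)/\eta$. Equality on $N$ then gives $w_N\le1+2(k-1)^2/\eta\le\Lambda$.
\end{proofclaim}

Now let $v_1,\dots,v_L$ be independent uniform vertices, and let $N$ be the set of edges of $M$ containing them. Put $Z_a:=w_N(v_a)$ if $N$ is good, and $Z_a:=0$ otherwise. Define
\[w(v):=\Ex[Z_1\mid v_1=v].\]
Given the sampled edges, $v_1$ is uniform in its edge. So $\Ex Z_1\le c(M)/n$, that is, $w(V)\le c(M)$.

For $a\in[k]$, let $R_a:=\Ex[Z_a\mid v_1,\dots,v_k]-w(v_a)$. Take $q:=\lfloor(L-1)/(k-1)\rfloor$ disjoint blocks of $k-1$ variables among $v_2,\dots,v_L$. The $q$ variables $\Ex[Z_1\mid v_1,\text{block}]-w(v_1)$ are pairwise orthogonal projections of $Z_1$, and each is distributed as $R_1$. Bessel's inequality gives $\Ex R_1^2\le\Lambda^2/q$. The same holds for each $R_a$ by symmetry.

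If $e=\{v_1,\dots,v_k\}$ is an edge and $N$ is good, then $Z_1+\dots+Z_k\ge c(e)$. Hence, whenever $e$ is an edge,
\[c(e)-w(e)\le\Pb(N\text{ is not good}\mid v_1,\dots,v_k)+|R_1|+\dots+|R_k|.\]
The right side has mean at most $\xi+k\Lambda/\sqrt q\le\eps^2$. Markov's inequality finishes the proof.
\end{proof}

From now on $H$ is a member of a sequence of edge-coloured $k$-graphs whose orders $n$ are multiples of $k$ tending to infinity. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Let $\mathbf e_i$ be the $i$th unit vector. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{lem:limit}
Fix $r$, $\beta$ and $\delta>s$. Suppose that $H$ has a perfect matching, is $(\beta+o(1))n$-bounded and satisfies $\rd_\ell(H)\ge\delta-o(1)$. Along a subsequence there are uniformly bounded $w\colon V\to\R^r$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
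\item $w(e)\ge\mathbf e_i-o(1)$ for all but $o(n^k)$ edges $e$ of each colour $i$;
\item the weight of a uniform vertex converges in distribution to a $\delta$-feasible $X$ with $\max_i\Ex X_i\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} to the indicator of each colour, with $(\delta+s)/2$ in place of $\delta$ and with $\eps\to0$ slowly. Pass to a subsequence along which the distributions converge. Only feasibility needs proof.

Let $x^1,\dots,x^\ell$ lie in the support of $X$, and fix $\theta>0$. For each $a$, there are $\Omega(n)$ vertices with weight within $\theta$ of $x^a$. We can therefore choose distinct such vertices $v_1,\dots,v_\ell$ that together lie in only $o(n^{k-\ell})$ edges violating~(a). So for at least a $\delta-o(1)$ proportion of the $(k-\ell)$-sets $Y$, the point $x^1+\dots+x^\ell+w(Y)$ is at distance at most $(\ell+1)\theta$ from $U$. As $U$ is closed, letting $n\to\infty$ and then $\theta\to0$ gives the result.
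\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The first assertion follows from Theorem~\ref{thm:exist} and Lemma~\ref{lem:limit}. For the second, take a $\delta$-feasible $X$ with $\max_i\Ex X_i\le\beta(\delta)+\eps/3$, and round its coordinates up to multiples of $\eps/3$. Since $U$ is closed upwards, the result is $\delta$-feasible, and it has finite support. Assign its values to $n$ vertices as weights $w$, in asymptotically the right proportions. Let the edges be the $k$-sets $e$ with $w(e)\in U$, and give $e$ a colour $i$ with $w_i(e)\ge1$. Then $\rd_\ell(H)\ge\delta-o(1)$. Every perfect matching has at most $w_i(V)\le(\beta(\delta)+\eps)n$ edges of colour $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Put $q:=k-\ell$, so that $s\le q/k<1/2$. Let $X$ be $1/2$-feasible and $\beta:=\max_i\Ex X_i$. By Theorem~\ref{thm:exist} and Lemma~\ref{lem:limit}, it suffices to show that $k\beta>1-3rq/k$.

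Let $a\ge0$ be minimal such that $X':=X+(a,\dots,a)\ge0$, and put $\mu:=\beta+a$. If $a>0$, apply feasibility to $\ell$ copies of a support point with a coordinate equal to $-a$. Markov's inequality for $X'$ gives $ka\le2q\mu$. This also holds if $a=0$. Hence $\mu\le k\beta/(k-2q)$.

By Carath\'eodory's theorem, $\Ex X'$ is a convex combination of $r+1$ support points, with coefficients $p_0,\dots,p_r$ say. Since $\sum_i\lfloor(\ell+r)p_i\rfloor\ge\ell$, some $\ell$ support points of $X'$ (with repetition) have sum at most $(\ell+r)\mu$ in every coordinate. Feasibility and Markov's inequality now give $1+ka-(\ell+r)\mu\le2rq\mu$. That is, $1\le k\beta+(2rq+r-q)\mu$. Therefore
\[1-k\beta\le\frac{2rq+r-q}{k+2rq+r-3q}<\frac{3rq}k.\qedhere\]
\end{proof}

\section{Structure from small colour-bias}\label{sec:structure}

We now allow $r\ge2$ and the integer $t\ge n/(kr)$ to depend on $n$, subject to $r=o(n)$. Call the sequence $H$ a \emph{counterexample} if it is $t$-bounded and
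\[\delta_\ell(H)>\max\{\hp,\hc,\he\}.\]
A counterexample has $\rd_\ell(H)\ge m_{\ell,k}-o(1)$, and it has a perfect matching by Theorem~\ref{thm:exist}. We say that $H$ is
\begin{itemize}
\item \emph{space-extremal} if some set of $(1-1/k)n$ vertices spans $o(n^k)$ edges;
\item \emph{parity-extremal} if it contains all but $o(n^k)$ edges of some $\mathcal P(B,p)$ with $|B|=(1/2+o(1))n$;
\item \emph{layered} if $(\ell,k,r)$ is a fixed exceptional triple and there are a colour (red) and a set $B$ of size $(j-d/r+o(1))n/k$ such that all but $o(n^k)$ edges are red of type $j-d$ or non-red of type $j$.
\end{itemize}
In the last two cases we call $B$ a \emph{witness}. Changing $o(n)$ vertices of a witness gives another witness.

We need the stability form of Theorem~\ref{thm:exist}. The case $s=1/2$ never occurs for $k\ge3$. The first part below is \cite[Theorem 5.1]{HLWY}. The second is the non-extremal case in the proof of \cite[Theorem 2]{TZ}, with the fractional threshold supplied by Theorem~\ref{thm:feige}(b).

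\begin{theorem}[\cite{HLWY,TZ}]\label{thm:stab}
Suppose that $\rd_\ell(H)\ge m_{\ell,k}-o(1)$ and $H$ has no perfect matching. If $s>1/2$, then $H$ is space-extremal. If $s<1/2$, then $H$ is parity-extremal.
\end{theorem}

For $s>1/2$ we use the switchers of~\cite{HLM}. A \emph{switcher} is a pair of matchings on the same vertex set that have different numbers of edges of some colour. Its \emph{order} is its number of vertices. A pair $(\mathbf j,\sigma)\in\mathbb N_0^r\times\{\pm1\}$ is \emph{$k$-valid} if $\sigma+\sum_ij_i=k$ and $j_i+\sigma\ge0$ for all $i$.

\begin{lemma}[{\cite[Lemma 2.1]{HLM}}]\label{lem:switch}
Let $G$ be an $r$-edge-coloured $k$-graph in which every colour occurs and there is no switcher of order at most $k^2+k$. Suppose that the links of any two vertices share $k^2$ disjoint sets. Then there are a partition $V_1,\dots,V_r$ of $V(G)$ and a $k$-valid pair $(\mathbf j,\sigma)$ such that every edge $e$ of colour $i$ satisfies $(|e\cap V_1|,\dots,|e\cap V_r|)=\mathbf j+\sigma\mathbf e_i$.
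\end{lemma}

Consider the $k$-graph of all such sets $e$ when $|V_i|=(j_i+\sigma/r)n/k$ for each $i$. Let $f(\mathbf j,\sigma)$ be the limit of its relative minimum vertex degree, and let $f_{k,r}$ be the maximum of $f(\mathbf j,\sigma)$ over all $k$-valid pairs. We check the following in Section~\ref{sec:num}.

\begin{lemma}\label{lem:num}
There is $c=c(k)>0$ such that $f_{k,r}\le s_{1,k}-c$ whenever $(1,k,r)$ is not exceptional. If $(1,k,r)$ is exceptional, then up to renaming classes and colours, $f_{k,r}$ is attained only by the $k$-graph with $\sigma=1$ and $\mathbf j=(k-j,j-1,0,\dots,0)$.
\end{lemma}

\begin{lemma}\label{lem:high}
If $s>1/2$, then every counterexample with $rt=(1+o(1))n/k$ has a space-extremal or layered subsequence.
\end{lemma}

\begin{proof}
Suppose that no subsequence is space-extremal. By Theorem~\ref{thm:stab}, $H-Z$ has a perfect matching whenever $|Z|=o(n)$ is divisible by $k$.

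Suppose that there are $rt-n/k+1$ disjoint switchers of order at most $k^2+k$, and fix a perfect matching of the remaining vertices. For each colour $i$, extend it by choosing from every switcher a matching with the most edges of colour $i$. Count the edges of colour $i$ in the $i$th perfect matching and sum over $i$. Each switcher contributes at least one more than the size of its matchings, so the sum is at least $rt+1$. This is impossible, as $H$ is $t$-bounded.

So deleting a maximal family of disjoint such switchers removes $o(n)$ vertices. The remaining $k$-graph $G$ has a perfect matching $M$, which extends to one of $H$. Let $1,\dots,r'$ be the colours occurring in $G$, and let $t_i\le t$ be the number of edges of colour $i$ in $M$. Then $r'\ge|M|/t=(1-o(1))r$, so $r'\ge2$, and
\begin{equation}\label{eq:tv}
\sum_{i\le r'}\big|t_i-|M|/r'\big|\le2(r't-|M|)=o(n).
\end{equation}
Since $\rd_1(G)\ge1/2+\Omega(1)$, Lemma~\ref{lem:switch} applies to $G$ with $r'$ colours. The classes are non-empty because every colour occurs, and $|V_i|=j_i|M|+\sigma t_i$.

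As $t\le(1/2+o(1))|M|$ and $r=o(n)$, at least two classes have two or more vertices. A pair from one of these classes and a pair from the other have disjoint links. Hence $\rd_2(G)\le1/2+o(1)$, which forces $\ell=1$.

By~\eqref{eq:tv}, the proportions of the classes are within $o(1)$ in total variation of those that define $f(\mathbf j,\sigma)$. Therefore $\rd_1(H)\le f(\mathbf j,\sigma)+o(1)$. By Lemma~\ref{lem:num}, the triple $(1,k,r')$ is exceptional. So $r'\le4$, and thus $r'=r$. Now $\he$ is asymptotically the minimum degree of the maximiser in Lemma~\ref{lem:num}, so we may take $(\mathbf j,\sigma)$ to be this maximiser. Then $H$ is layered, with colour $1$ as red and $B=V\sm V_1$.
\end{proof}

At relative degree $1/2$ two links may be disjoint, so Lemma~\ref{lem:switch} is not available. Here we use the weights.

\begin{lemma}\label{lem:low}
If $s<1/2$, then every counterexample with $r$ constant and $rt=(1+o(1))n/k$ has a layered subsequence.
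\end{lemma}

\begin{proof}
Note that $\ell\ge2$, since $s_{1,k}\ge5/9$. Take $w$ and $X$ from Lemma~\ref{lem:limit}, with $\delta=1/2$ and $\beta=1/(kr)$. Let $Y:=\sum_iX_i$, and let $y$ be the least point of its support. If $y<1/k$, then $k(Y-y)/(1-ky)$ is non-negative with mean at most $1$. By feasibility, $k-\ell$ independent copies of it sum to at least $k$ with probability at least $1/2$. This contradicts Theorem~\ref{thm:feige}(a). So $Y=1/k$ almost surely, and $\Ex X_i=1/(kr)$ for all $i$. In particular, a sum of $k$ support points that lies in $U$ is a unit vector.

Fix a coordinate $Z=X_i$. Feasibility, averaged over the last $\ell-2$ points, shows that
\begin{equation}\label{eq:pair}
\Pb\big(z+z'+Z^3+\dots+Z^k\in\{0,1\}\big)\ge1/2
\end{equation}
for all $z,z'$ in the support of $Z$. As $k\Ex Z=1/r\notin\{0,1\}$, the variable $Z$ is not constant. For $z<z'$, the events in~\eqref{eq:pair} for the three sums $2z$, $z+z'$, $2z'$ cannot be pairwise disjoint. So $z'-z\in\{1/2,1\}$. Three support points would have the form $z$, $z+1/2$, $z+1$, and then the events for the sums $2z$, $2z+1/2$, $2z+2$ would be pairwise disjoint.

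Hence $Z=z-\chi/d$, where $d\in\{1,2\}$ and $\chi$ is a Bernoulli variable of mean $p\in(0,1)$. By~\eqref{eq:pair}, $j:=dkz$ is an integer. Also $kp=j-d/r$, so $p$ is rational. With $R\sim\mathrm{Bin}(k-2,p)$, condition~\eqref{eq:pair} becomes
\[\Pb\big(R+a\in\{j-d,j\}\big)\ge1/2\qquad\text{for }a=0,1,2.\]

Suppose that $d=1$. Then $R$ lies in each of $\{j-3,j-2\}$ and $\{j-1,j\}$ with probability exactly $1/2$. So $(k,j)$ is one of $(3,2)$, $(4,2)$, $(4,3)$, $(5,3)$. For $k=4$ we would need $p^2=1/2$ or $(1-p)^2=1/2$, which is impossible. For $k\in\{3,5\}$ we get $p=1/2$ and $r=2$. Moreover $\ell=2$: for $k=5$, three points with $\chi=1$ give success probability only $1/4$.

Suppose that $d=2$. The event for $a=1$ is disjoint from the other two. It follows that $\Pb(R=j-2)=1/2$ and that $R$ is supported in $\{j-3,j-2,j-1\}$. So $k\le4$. If $k=4$, then $j=3$, $p=1/2$ and $r=2$. If $k=3$, then $p=1/2$, $j=2$ and $r=4$, and we rule this out as follows. All four coordinates have this form, with Bernoulli variables $\chi_1,\dots,\chi_4$ say. The event $X^1+X^2+X^3\in U$ has probability at least $1/2$. For each $i$, it is contained in the event that the three copies of $\chi_i$ have even sum, which has probability $1/2$. So these four events coincide almost surely. Taking three equal atoms of $X$ gives $\chi_1=\dots=\chi_4$, although $Y$ is constant. This is a contradiction.

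Thus $r=2$ and $(\ell,k,r)$ is exceptional, with $j$ and $d$ as in Definition~\ref{def:exc}. Take $i=1$ as red and let $B:=\{v:w_1(v)<z-1/(2d)\}$, so $|B|=(p+o(1))n$. All but $o(n)$ vertices satisfy $w_1(v)=z-\mathbf 1_B(v)/d+o(1)$ and $w_1(v)+w_2(v)=1/k+o(1)$. By Lemma~\ref{lem:limit}(a), all but $o(n^k)$ edges then satisfy $(j-|e\cap B|)/d=\red(e)$. So $H$ is layered.
\end{proof}

\section{Matchings near the barriers}\label{sec:exact}

As is usual in the uncoloured setting (see, e.g.,~\cite{LYY,RRS}), we first cover a few atypical vertices and then complete the matching. Say that a $k$-graph is \emph{almost complete in type $i$} if it misses only $o(n^k)$ sets of type $i$. Then all but $o(n)$ vertices are \emph{typical}, meaning that they lie in $o(n^{k-1})$ of the missing sets. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Suppose that each of $o(n)$ vertices has $\Omega(n^{k-1})$ permitted edges. Then we can greedily choose disjoint permitted edges, one for each vertex, whose other vertices avoid any given set of size $o(n)$.
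\item\label{F2} Any set of $ky$ typical vertices, with $y=\Omega(n)$ and exactly $iy$ vertices in $B$, has a perfect matching of edges of type $i$.
\end{enumerate}
For~\ref{F2}, split the set into $k$ classes of size $y$, with $i$ of them inside $B$. By a theorem of Daykin and H\"aggkvist~\cite{DH}, a $k$-partite $k$-graph with these classes and vertex degrees above $(1-1/k)y^{k-1}$ has a perfect matching.

\subsection{Monochromatic matchings}

The next lemma is a multicolour variant of the high-degree argument for small matchings, as in the work of Bollob\'as, Daykin and Erd\H os~\cite{BDE}.

\begin{lemma}\label{lem:kernel}
Let $r\ge1$, $t\ge0$ and $n\ge rt+k^5(t+1)$. Let $G$ be an $r$-edge-coloured $n$-vertex $k$-graph with no monochromatic matching of size $t+1$. Let $S_i$ be the set of vertices whose link in colour $i$ contains $kt+1$ disjoint sets, and let $N_i$ be a maximal matching of colour $i$ in $G-S_i$. Put $T:=V(G)\sm\bigcup_iS_i$ and $\nu:=\sum_i|N_i|$. Then
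\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_i|S_i|+\nu\le rt$;
\item $G[T]$ has edge density at most $k^5t\nu/|T|^2$;
\item some $\ell$-set lies in at least $\binom{n-\ell-rt}{k-\ell}$ non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|S_i|+|N_i|>t$, choose $t+1$ objects among the vertices of $S_i$ and the edges of $N_i$. Extend the chosen vertices one by one to disjoint edges of colour $i$. This is possible because the other objects never occupy more than $kt$ vertices. The contradiction proves~(a).

An edge of colour $i$ inside $T$ contains a vertex of $N_i$. The link of this vertex in colour $i$ has a vertex cover of size at most $k(k-1)t$. So $G[T]$ has at most $k^3t\nu\binom{|T|-2}{k-2}$ edges, which gives~(b).

By~(a), $|T|\ge n-rt+\nu$, so the density in~(b) is at most $\nu/|T|$. Hence some $\ell$-subset of $T$ lies in at least $(1-\nu/|T|)\binom{|T|-\ell}{k-\ell}\ge\binom{|T|-\nu-\ell}{k-\ell}$ non-edges, which gives~(c).
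\end{proof}

\subsection{The space barrier}

\begin{lemma}\label{lem:space}
If $s>1/2$, then no counterexample with $rt=(1+o(1))n/k$ is space-extremal.
\end{lemma}

\begin{proof}
Suppose that $|B|=n/k$ and that $V\sm B$ spans $o(n^k)$ edges. Summing the degrees of the $\ell$-subsets of $V\sm B$ shows that $H$ is almost complete in types $1,\dots,k-\ell$. Here $k-\ell\ge2$, because $s>1/2$. Remove the atypical vertices from $B$, and then put $A:=V\sm B$.

Let $q:=rt+1-|B|$, so $1\le q=o(n)$. Every $\ell$-set lies in fewer than $\binom{n-\ell-rt}{k-\ell}=\binom{|A|-\ell-(q-1)}{k-\ell}$ non-edges. By Lemma~\ref{lem:kernel}(c) with a single colour, $H[A]$ has a matching of size $q$. The degree condition also puts every $\ell$-subset of $A$ in $\Omega(n^{k-\ell})$ edges of type at most $1$. By~\ref{F1}, we can use such edges to extend our matching to a matching $N$ of size $o(n)$ that covers all atypical vertices.

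Let $A'$ and $B'$ be the uncovered parts of $A$ and $B$. Then $|N|+|B'|\ge rt+1$. The integer $D:=|N|+|B'|-n/k$ satisfies $1\le D=o(n)$ and $|A'|=(k-1)|B'|-kD$. Let $G$ consist of the edges of type $1$ in $A'\cup B'$. We have $t\le(1/2+o(1))n/k$, and therefore
\begin{equation}\label{eq:ext}
\text{for each matching $N'\subseteq G$ with $|N'|\le t+1$, the matching $N\cup N'$ extends to a perfect one.}
\end{equation}
Indeed, add $D$ edges of type $2$ greedily and apply~\ref{F2}.

A \emph{cherry} is a pair of differently coloured edges of $G$ whose intersection is a single vertex of $A'$. Suppose that there are $kD$ disjoint cherries. By~\ref{F2}, the rest of $A'\cup B'$ has a perfect matching in $G$. Together with $N$ and the cherries, this gives $|N|+|B'|\ge rt+1$ edges, among which any two of the same colour are disjoint. Some $t+1$ of them have the same colour. By~\eqref{eq:ext} they lie in a perfect matching, a contradiction.

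So deleting $o(n)$ vertices from $G$ leaves a $k$-graph $G'$ with no cherry. Let $e,f$ be edges of $G'$, and choose distinct $u\in e\cap A'$ and $u'\in f\cap A'$. As $u,u'$ are typical and $k\ge3$, there is $v\in A'\sm(e\cup f)$ such that both $uv$ and $u'v$ lie in $\Omega(n^{k-2})$ edges of $G'$. So $G'$ has edges $g,g'$ with $e\cap g=\{u\}$, $g\cap g'=\{v\}$ and $g'\cap f=\{u'\}$. Hence $e$ and $f$ have the same colour. Thus $G'$ is monochromatic. It has a matching of size $t+1$ by~\ref{F2}, and~\eqref{eq:ext} again gives a contradiction.
\end{proof}

\subsection{The exceptional barriers}

In this subsection $H$ is a layered counterexample with $rt=(1+o(1))n/k$. Put $b:=(j-d/r)/k$. Given a witness $B$, define the \emph{gain} of an edge $e$ and the \emph{score} of a matching $N$ by
\[g(e):=|e\cap B|+d\,\red(e)-j\qquad\text{and}\qquad\Sigma(N):=\frac{jn}k-|B|+g(N).\]

\begin{lemma}\label{lem:complete}
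For every witness $B$ there is a set $W$ of $o(n)$ vertices with the following property. If a matching $N$ of size $o(n)$ covers $W$ and $d\mid\Sigma(N)$, then $N$ extends to a perfect matching with exactly $\Sigma(N)/d$ red edges.
\end{lemma}

\begin{proof}
Let $y$ be $\Sigma(N)/d$ minus the number of red edges in $N$, so $y=n/(kr)+o(n)$. The uncovered parts of $B$ and $V\sm B$ have exactly the sizes needed for $y$ red edges of type $j-d$ and $n/k-|N|-y$ non-red edges of type $j$. If $H$ is almost complete in both types, then so are its subgraphs of the appropriate colours. We then let $W$ be the set of atypical vertices of these subgraphs and apply~\ref{F2} twice.

For $d=2$, almost completeness holds because $H$ has density at least $1/2-o(1)$. For $d=1$, every $\ell$-subset of $B$ has degree at least $(1-o(1))D_j(|B|)$, so $H$ is almost complete in the types $\ell,\dots,j$. This suffices unless $j=\ell$. For the triple $(2,3,2)$, the degrees of pairs outside $B$ give almost completeness in type $1$ as well.

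There remains the case $j=\ell=1$, where we must find the $y$ red edges differently. Put $A:=V\sm B$, $a:=1-b$ and $\rho:=1-(k-1)b/a=1/(ra)<1$. We have $\rd_1(H)\ge a^{k-1}-o(1)$. So all but $o(n)$ vertices of $A$ lie in at least $(\rho-o(1))\binom{|A|}{k-1}$ red edges inside $A$. Add the other vertices of $A$ to $W$. The red $k$-graph $G$ on $A\sm V(N)$ then has $\rd_1(G)\ge\rho-o(1)$.

Fix $\rho'$ with $\rho<\rho'<\min\{1,k\rho/(k-1)\}$. Add $(1-\rho')|A|/(k-1)+O(1)$ new vertices to $G$, making the order divisible by $k$, and add all $k$-sets that meet them. By Bernoulli's inequality $1-\rho<(1-\rho'/k)^{k-1}$, so
\[(1-\rho)\Big(\frac{k-1}{k-\rho'}\Big)^{k-1}<\Big(1-\frac1k\Big)^{k-1}.\]
Hence Theorem~\ref{thm:exist} gives a perfect matching of the enlarged $k$-graph. Its edges in $G$ cover at least $(\rho'-o(1))|A|>ky$ vertices. Take $y$ of these edges and finish with~\ref{F2}.
\end{proof}

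In the next two proofs, $\eta>0$ is a sufficiently small constant. The constants implicit in $O(\cdot)$ do not depend on $\eta$.

\begin{lemma}\label{lem:d1}
There is no layered counterexample with $d=1$ and $rt=(1+o(1))n/k$.
\end{lemma}

\begin{proof}
Consider the vertices $v$ that lie in fewer than $\eta n^{k-1}$ edges $e$ with $|(e\sm\{v\})\cap B|+\red(e)\ge j$. They form a set differing from $B$ in $o(n)$ vertices, and we take this set as our new witness $B$. Now each vertex outside $B$ lies in $\Omega(n^{k-1})$ edges of non-negative gain. So does each vertex of $B$, because the degree condition puts every $\ell$-subset of $B$ in $\Omega(n^{k-\ell})$ edges of type at least $j$.

Call an edge \emph{high} if its type exceeds $j$. High edges have positive gain. Let $F$ be the set of vertices in more than $2\eta n^{k-1}$ high edges. Then $F\cap B=\emptyset$ and $|F|=o(n)$. Let $N_0$ be a maximal matching of high edges in $H-F$, and put $\nu:=|N_0|$. Put $z:=|B|-(jn/k-t)=o(n)$, so that $\Sigma(N)=t-z+g(N)$. We claim that
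\begin{equation}\label{eq:z}
|F|+\nu\le z.
\end{equation}
Otherwise take $\max\{0,z+1-|F|\}$ edges of $N_0$. Using~\ref{F1}, add a separate high edge for each vertex of $F$, and cover the rest of $W$ by edges of non-negative gain. The score is at least $t+1$, which contradicts Lemma~\ref{lem:complete}.

Let $R\sim\mathrm{Bin}(k-\ell-1,b)$, and put $\alpha:=\Pb(R=j-\ell)$ and $\alpha':=\Pb(R>j-\ell)$. Then $\alpha'<\alpha$. Indeed, for $j=1$ we have $\alpha=(1-b)^{k-2}>f_{k,r}>1/2$. For $k=3$ and $j=2$ we have $\alpha'=0$. For $(1,4,2)$ and $(2,5,2)$, the pair $(\alpha,\alpha')$ equals $(30/64,9/64)$ and $(1/2,1/4)$, respectively.

We now average the degrees of the $\ell$-subsets of $B$. For $x=(b+o(1))n$,
\[D_j(x)-D_j(x+1)=\binom{x-\ell}{j-\ell}\binom{n-x-1}{k-j-1}=(\alpha+o(1))\binom n{k-\ell-1}.\]
So the edges that are not high contribute at most $D_j(|B|)=\he-(\alpha+o(1))z\binom n{k-\ell-1}$. The high edges through a given vertex of $F$ contribute at most $(\alpha'+o(1))\binom n{k-\ell-1}$. There are at most $2k\eta\nu n^{k-1}$ other high edges. By~\eqref{eq:z},
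\[\delta_\ell(H)\le\he-\big((\alpha-o(1))z-\alpha'|F|-O(\eta\nu)\big)\binom n{k-\ell-1}\le\he,\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:d2}
There is no layered counterexample with $d=2$ and $rt=(1+o(1))n/k$.
\end{lemma}

\begin{proof}
Here $k=4$, $r=2$ and $j=3$, and an edge has odd gain exactly when it has even type. Put $x:=3n/4-2t-1$, so $n/2-o(n)\le x\le n/2-1$. The degree condition says that
\begin{equation}\label{eq:non}
\text{every $\ell$-set lies in fewer than $(x-1)^{4-\ell}$ non-edges.}
\end{equation}
Fix a witness $B$. Say that a vertex \emph{sees} $i$ if its link has at least $\eta n^3$ triples of type $i$. Among the triples through a vertex of $B$, the types $1,2,3$ have asymptotic proportions $1/4,1/2,1/4$. Since $\rd_2(H)\ge1/2-o(1)$, a vertex that does not see $2$ must see both $1$ and $3$.

Let $A^*$, $B^*$ and $B^+$ be the sets of vertices that do not see $2$, $1$ and $3$, respectively. Then $A^*$ is disjoint from $B^*\cup B^+$. The sets $V\sm A^*$, $B^*$ and $B^+$ all differ from $B$ in $o(n)$ vertices. Let $N_0$ be a maximal matching among the edges with two vertices in each of $A^*$ and $B^*$, and put $\nu:=|N_0|$. There are $O(\eta\nu n^3)$ such edges.

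\begin{claim}
$|A^*|+|B^*|\ge2x+\nu$.
\end{claim}

\begin{proofclaim}
Use the witness $B^*$. Every vertex lies in $\Omega(n^3)$ edges of odd type. Every vertex of $F:=V\sm(A^*\cup B^*)$ also lies in $\Omega(n^3)$ edges of type $2$.

If the claim fails, choose $n-2x+1=o(n)$ objects among the vertices of $F$ and the edges of $N_0$. Each object can be covered in two ways whose gains have different parities. For a vertex, use an edge of odd type or an edge of type $2$. For an edge, use the edge itself or four edges of odd type. By~\ref{F1}, we can make the covers of different objects disjoint, with no vertex of $W$ outside the objects. Cover the rest of $W$ by further disjoint edges.

Start with the cover of smaller gain for every object, and change the covers one at a time. This gives $n-2x+2$ increasing scores of alternating parity. By Lemma~\ref{lem:complete}, perfect matchings of $H$ have at least $n/2-x+1=2t-n/4+2$ different numbers of red edges. But all these numbers lie in $[n/4-t,t]$, which contains only $2t-n/4+1$ integers.
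\end{proofclaim}

Exchanging the colours and complementing $B$ if necessary, we may assume that $|A^*|\ge|B^*|$. If $\ell=3$, then some triple with one vertex in $A^*$ and two in $B^*$ lies in at least $|A^*|-1-O(\eta\nu)\ge x-1$ non-edges. If $\ell=2$ and $|B^*|\ge x$, then some pair between $A^*$ and $B^*$ lies in at least $(|A^*|-1)(|B^*|-1)-O(\eta\nu n)\ge(x-1)^2$ non-edges. Both contradict~\eqref{eq:non}. So $\ell=2$ and $|A^*|\ge x+1+\nu$.

Let $N^+$ be a maximal matching in $H[B^+]$, and put $\nu^+:=|N^+|$. Then $B^+$ spans $O(\eta\nu^+n^3)$ edges.

\begin{claim}
$|B^+|\ge x+\nu^+$.
\end{claim}

\begin{proofclaim}
Use the witness $B^+$ and put $z:=|B^+|-x=o(n)$, so that $\Sigma(N)=2t+1-z+g(N)$. Every vertex lies in $\Omega(n^3)$ edges of type $3$, and these have gain $0$ or $2$. By~\ref{F1} and Lemma~\ref{lem:complete}, no matching of size $o(n)$ has an even score above $2t$.

Suppose that $\nu^+>z$. If $z\ge-1$, then $z+1$ edges of $N^+$ form such a matching, as each has gain $1$ or $3$. So let $z\le-2$. There is an edge $e$ of type $2$ or $4$, for otherwise a pair in $B^+$ would lie in at least
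\[\binom{n-|B^+|}2+\binom{|B^+|-2}2\ge2\binom{n/2-1}2\ge(x-1)^2\]
non-edges. The gain of $e$ is odd and at least $-1$. So one of $\emptyset$ and $\{e\}$ has an even score above $2t$, a contradiction.
\end{proofclaim}

By averaging, some pair in $B^*\cap B^+$ lies in at least
\[\binom{|A^*|}2+\binom{|B^+|-2}2-O\big(\eta(\nu+\nu^+)n\big)\ge\binom{x+1}2+\binom{x-2}2=(x-1)^2+2\]
non-edges. This contradicts~\eqref{eq:non}.
\end{proof}

\subsection{The parity barrier}

\begin{lemma}\label{lem:parity}
No counterexample with $t=o(n)$ and $\rd_\ell(H)=1/2+o(1)$ is parity-extremal.
\end{lemma}

\begin{proof}
All congruences are modulo $2$. Given a witness $B$ with parity $p$, call an edge \emph{proper} if its type is congruent to $p$. Call $B$ \emph{tidy} if every vertex lies in $\Omega(n^{k-1})$ proper edges.

\begin{claim}\label{cl:parity}
Let $B$ be tidy, and let $N$ be a matching of size $o(n)$ whose number of improper edges is congruent to $|B|-pn/k$. Then $N$ extends to a perfect matching.
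\end{claim}

\begin{proofclaim}
Cover the remaining atypical vertices by proper edges, using~\ref{F1}. The uncovered set $V'$ satisfies $|B\cap V'|\equiv p|V'|/k$. For $0\le i\le k$ with $i\equiv p$, choose integers $y_i=2^{1-k}\binom ki|V'|/k+O(1)$ with sum $|V'|/k$. Then $|B\cap V'|-\sum_iiy_i$ is even and is $o(n)$. We can make it zero by transferring $o(n)$ between some $y_i$ and $y_{i+2}$. Now apply~\ref{F2} once for each $i$.
\end{proofclaim}

We obtain a tidy witness by placing each atypical vertex inside or outside $B$, according to the majority parity in its link. Let $Z$ be an improper edge if there is one. Otherwise let $Z:=\emptyset$; in this case $|B|\equiv pn/k$, as $H$ has a perfect matching. By Claim~\ref{cl:parity}, every matching of size $o(n)$ in $H-Z$ extends to a perfect matching of $H$, using $Z$ if necessary. So $H-Z$ has no monochromatic matching of size $t+1$.

Since $\delta_\ell(H)>\hc$, we have
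\begin{equation}\label{eq:half}
(1-rt/n)^{k-\ell}\ge1/2-o(1).
\end{equation}
Thus Lemma~\ref{lem:kernel} applies to $H-Z$, and we adopt its notation. The set $T$ has at least $n-rt-k\ge(1/2-o(1))n$ vertices, and its density is $o(1)\cdot\nu/n=o(1)$. But any set with $\Omega(n)$ vertices on each side of the witness spans $\Omega(n^k)$ edges. So $T$ agrees with one side up to $o(n)$ vertices. It follows that $rt=(1/2+o(1))n$, and then $\ell=k-1$ by~\eqref{eq:half}. It also follows that $V\sm T$ is a witness with parity $1$.

Write $\Delta:=\delta_{k-1}(H)\ge rt+1$ and $S:=\bigcup_iS_i$. Averaging over the $(k-1)$-subsets of $T$ gives $\Delta\le|S|+k+\nu/2$. With Lemma~\ref{lem:kernel}(a), this yields $\sum_i|S_i|-|S|+\nu/2\le k$. Let $Z'$ consist of $Z$, the vertices of all the $N_i$, and the vertices in more than one $S_i$. Then $|Z'|=O(1)$. By the maximality of the $N_i$, the set $T':=T\sm Z'$ spans no edge. For the same reason, if $v\in S_i\sm Z'$, then every edge formed by $v$ and a $(k-1)$-subset of $T'$ has colour $i$.

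Put $u:=|V\sm T'|-\Delta$, so $0\le u=O(1)$. Each $(k-1)$-subset of $T'$ has at most $u$ non-neighbours in $V\sm T'$. Redefine $B$ as the set of vertices that form an edge with at least a $1/(u+2)$ proportion of these subsets. Double counting shows that at most $u$ vertices of $V\sm T'$ lie outside $B$. So $|B|\ge\Delta$, and $B$ is a witness with parity $1$. It is tidy. Indeed, for $v\notin B$, a set formed by $v$ and $k-2$ vertices of $T'$ has on average at most $|T'|/2$ neighbours in $T'$, and so has on average $\Omega(n)$ neighbours in $B$.

Label each $v\in B$ with the most common colour on its edges into $T'$. Let $R$ be any set of $t+1$ vertices with the same label. We can cover $R$ greedily by a monochromatic matching of edges of type $1$ that avoids any given $k$-set disjoint from $R$. To do so, treat the $O(1)$ vertices of $R\cap Z'$ first. Each has $\Omega(n^{k-1}/r)$ choices, which suffices as $r=o(n)$. Every other vertex of $R$ has $\Omega(n^{k-1})$ choices. Any $rt+1$ vertices of $B$ contain such a set $R$. So Claim~\ref{cl:parity} shows that $|B|\not\equiv n/k$, and that every edge of even type meets every such $R$.

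Since $|B|\not\equiv n/k$, we have $\delta_{k-1}(\mathcal P(B,1))\le\hp<\Delta$. In $\mathcal P(B,1)$, a $(k-1)$-set of type $i$ has degree $|B|-i$ if $i$ is even, and $n-|B|-(k-1-i)$ if $i$ is odd.

Suppose that $|B|-i<\Delta$ for some even $i\le k-1$. Choose $R$, and then a $(k-1)$-set of type $i$ avoiding $R$. This set has a neighbour outside $B$ in $H$, giving an edge of even type disjoint from $R$. This is a contradiction.

Otherwise $|B|-2\ge\Delta$ and $n-|B|-(k-2)<\Delta$. Then a $(k-1)$-set of type $1$ has a neighbour in $B$, giving an edge of type $2$. At least $rt+1$ vertices of $B$ lie outside this edge, and they contain a set $R$. This is again a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We begin with the missing lower bound. For $d=1$ and $t=n/(kr)$, the following constructions belong to the family $\mathcal F_{k,r}$ of~\cite{HLM}.

\begin{lemma}\label{lem:constr}
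Let $(\ell,k,r)$ be exceptional, $\gamma$ small and $n$ large. If $n/(kr)\le t\le(1+\gamma)n/(kr)$, then $h_{\ell,k,r}(n,t)\ge\he$.
\end{lemma}

\begin{proof}
Suppose first that $j=1$. Take a set $B$ of size $n/k-t\le(r-1)t$, and split it into parts $B_2,\dots,B_r$ of size at most $t$. Take all $k$-sets of type at most $1$. Use colour $i$ on those meeting $B_i$, and colour $1$ on the others. Every perfect matching has $t$ edges of colour $1$ and $|B_i|$ edges of colour $i\ge2$. The minimum degree is $D_1(|B|)$, attained in $B$.

Next let $j\ge2$ and $d=1$, so $r=2$. Take disjoint sets $A$ and $B$ with $|A|=(k-j+1)n/k-t$ and $|B|=jn/k-t$. The edges are the $k$-sets with at most $k-j+1$ vertices in $A$ and at most $j$ in $B$. An edge is red if it has fewer than $j$ vertices in $B$. Otherwise it is blue, and it has fewer than $k-j+1$ vertices in $A$. Counting the vertices of $B$ shows that a perfect matching has at most $t$ red edges. Counting those of $A$ does the same for blue.

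The $\ell$-subsets of $B$ have degree $D_j(|B|)=\he$. For $k\in\{3,5\}$, so do those of $A$. The other $\ell$-sets have complete links if $k=3$, and relative degree at least $3/4-o(1)$ if $k=5$. For $k=4$, the vertices outside $B$ have relative degree at least $1-(3/8)^3-(5/8)^3-o(1)=180/256-o(1)$. The relative value of $\he$ is $1/2+O(\gamma)$ for $k=5$ and $175/256+O(\gamma)$ for $k=4$. So the minimum is $\he$.

Finally let $d=2$. Take disjoint sets $A$ and $B$ of size $x:=3n/4-2t-1$. The non-edges are the $4$-subsets of $A\cup B$ with an even number of vertices in $B$. An edge is red if it has at most one vertex in $B$. Otherwise it is blue, and it has at most one vertex in $A$. If a perfect matching has $y$ red edges, then $x\le y+3(n/4-y)$. So $y\le t+1/2$, and thus $y\le t$. The same holds for blue. A triple lies in at most $x-1$ non-edges. A pair lies in at most $\max\{(x-1)^2,\binom x2+\binom{x-2}2\}=(x-1)^2$ non-edges.
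\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\gamma$ and $C\ge4k$, the lower bound follows from the constructions in the introduction and Lemma~\ref{lem:constr}, since exceptional triples have $r\le4$.

Suppose that the upper bound fails for every choice of $\gamma$ and $C$. Let $\gamma\to0$ and $C\to\infty$, choosing $n$ large in terms of $r$ each time. This gives a counterexample $H$ in the sense of Section~\ref{sec:structure}. Along a subsequence, $rt=(1+o(1))n/k$ or $t=o(n-rt)$. The first alternative implies the second if $r\to\infty$. Passing to a further subsequence, we are in one of three cases.

\smallskip\noindent\emph{Case 1: $rt=(1+o(1))n/k$, and $s>1/2$ or $r$ is constant.}
By Lemmata~\ref{lem:high} and~\ref{lem:low}, we may assume that $H$ is layered, or that $s>1/2$ and $H$ is space-extremal. This contradicts Lemma~\ref{lem:space}, \ref{lem:d1} or~\ref{lem:d2}.

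\smallskip\noindent\emph{Case 2: $s>1/2$, $t=o(n-rt)$ and $rt\ge(1+\Omega(1))n/k$.}
As $\delta_\ell(H)>\hc$, Lemma~\ref{lem:kernel}(c) gives a monochromatic matching $N$ of size $t+1=o(n)$. We also have $\rd_\ell(H-V(N))\ge s+\Omega(1)$. So $N$ extends to a perfect matching by Theorem~\ref{thm:exist}, a contradiction.

\smallskip\noindent\emph{Case 3: $s<1/2$ and $t=o(n-rt)$.}
Again there is a monochromatic matching $N$ of size $t+1=o(n)$. Hence $H-V(N)$ has no perfect matching. By Theorems~\ref{thm:exist} and~\ref{thm:stab}, $\rd_\ell(H)=1/2+o(1)$ and $H$ is parity-extremal. This contradicts Lemma~\ref{lem:parity}.
\end{proof}

\section{Numerology}\label{sec:num}

It is shown in~\cite[Lemmata 1.5 and 1.6]{HLM} that $f_{3,2}=3/4$ and $f_{4,2}=175/256$, attained by $((1,1),1)$ and $((2,1),1)$. In all other cases
\begin{equation}\label{eq:f}
f_{k,r}=\Big(1-\frac{r-1}{kr}\Big)^{k-1},
\end{equation}
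attained by $((k-1,0,\dots,0),1)$. We only have to add strictness and uniqueness.

\begin{proof}[Proof of Lemma~\ref{lem:num}]
The expression in~\eqref{eq:f} decreases in both $k$ and $r$, while $s_{1,k}$ increases in $k$. So the first assertion follows from the four minimal non-exceptional pairs:
\[f_{17,2}<0.6205<s_{1,17},\quad f_{5,3}<0.57<s_{1,5},\quad f_{4,4}<0.54<s_{1,4},\quad f_{3,5}<0.54<s_{1,3}.\]

For uniqueness, first let $r=2$. The pair $((j_1,j_2),-1)$ gives the same $k$-graph as $((j_1-1,j_2-1),1)$ with the colours exchanged. So we may assume that $\sigma=1$ and $j_1\ge j_2$. For $k=3$ and $k=4$, the only competitors have values $25/36<3/4$ and $343/512<175/256$.

Let $5\le k\le16$ and $j_2\ge1$, and put $u:=2j_1+1$ and $v:=2j_2+1$. The classes have proportions $u/(2k)$ and $v/(2k)$, and every set in a link has at least $j_i-1$ vertices in $V_i$. Hence $(2k)^{k-1}f(\mathbf j,1)$ is an integer divisible by $u^{j_1-1}v^{j_2-1}$. Suppose that it equals $(2k-1)^{k-1}$. As $j_1\ge2$, every prime factor of $u$ divides $2k-1$. Since $k\le u\le2k-3$ and $k\le16$, this forces $k=8$ and $u=9$. But then $j_2=3$ and $v=7$, which does not divide $15^7$.

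For the three remaining pairs $(k,r)$, the table lists all competitors up to symmetry. Each comes with the limiting relative degree of a vertex in its last class, which is less than $f_{k,r}$.
\[
\begin{array}{c|c|l}
(k,r)&f_{k,r}&\text{competitors}\\\hline
(3,3)&49/81&((1,1,0),1)\colon32/81,\qquad((2,1,1),-1)\colon5/9\\
(3,4)&9/16&((1,1,0,0),1)\colon25/72,\qquad((1,1,1,1),-1)\colon3/8\\
(4,3)&125/216&((2,1,0),1)\colon49/144,\qquad((1,1,1),1)\colon4/9,\\
&&((3,1,1),-1)\colon14/27,\qquad((2,2,1),-1)\colon125/288
\end{array}
\]
This completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{thm:main} leaves the exact threshold open at the top of the range of $t$. We close with two remarks on this part.

\subsection{Many colours}

One might hope that for large $r$ the formula of Theorem~\ref{thm:main} holds all the way up to the Alon--Frankl--Lov\'asz bound. It does not.

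\begin{proposition}\label{prop:fail}
Let $\ell=k-1$ and $r\ge2k-3$, and let $n=(r+2k-3)t$ be a large multiple of $k$. Then
\[h_{k-1,k,r}(n,t)\ge(r+1)t-k+1>\max\{\hp,\hc,\he\}.\]
\end{proposition}

\begin{proof}
Split the vertices into $r$ classes, of which $2k-3$ have size $2t$ and the others have size $t$. A $k$-set is an edge if it meets a small class or has at least two vertices in a large class. Give it the colour of such a class. Every monochromatic matching has size at most $t$.

The non-edges are the sets with one vertex in each of $k$ large classes. So a $(k-1)$-set lies in at most $2(k-2)t$ non-edges, and has degree at least $(r+1)t-k+1$. On the other hand, $\hc=rt\ge n/2$, $\hp=(1/2+o(1))n$ and $\he=0$.
\end{proof}

Our proof gives no explicit value of $C$. It would be interesting to know whether $C=O(k)$ is admissible, at least when $r$ is large.

\subsection{Few colours}

For small $r$, the interval in Theorem~\ref{thm:main} has linear length but may be short. Beyond it, Theorem~\ref{thm:var} reduces the asymptotic problem to finding $\beta(\delta)$, which amounts to a multidimensional form of Feige's inequality. We do not know this function explicitly on the whole range even for $k=3$ and $r=2$. A natural first step is to find $\beta(1/2)$ for $\ell=k-1$, which governs the size of the jump at the existence threshold.

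\end{document}
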